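# A Dichotomy for Diverse Constraint Satisfaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite set Γ of relations on a finite domain, Diverse CSP(Γ) asks whether a given instance has $k$ solutions at pairwise Hamming distance at least $d$. We determine the parameterized complexity of this problem for every Γ and every $k$.

Each language has a computable threshold $\kappa(\Gamma)\in\{0,1,2,\dots,\infty\}$. For $k\le\kappa(\Gamma)$, the problem is fixed-parameter tractable in $k+d$. For each fixed $k>\kappa(\Gamma)$, it is W[1]-hard in the parameter $d$, even if the distance need only be approximated within a constant factor. The language is not required to contain constants or to be a core.

For Boolean languages, we give the classification explicitly. On general domains, every threshold occurs, and the threshold is not determined by the polymorphisms of the language.

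## 1 Introduction

We ask which kinds of constraints allow us to find several very different solutions efficiently. A model rarely records everything that its user cares about, so a few dissimilar solutions are often more useful than a single one. This idea has a long history in constraint programming [14], and Baste et al. [5] made it a programme in parameterized complexity.

For a single solution, the answer is known. Schaefer [21] showed that every Boolean constraint language gives a problem that is in P or NP-complete. Bulatov [6] and Zhuk [25] proved the same for all finite domains. We prove the corresponding theorem for diverse solutions.

**Diverse variant of CSP.** Call a collection of assignments *$d$-far* if any two of them differ on at least $d$ variables. The input to Diverse CSP(Γ) is an instance with constraints from Γ, together with positive integers $k$ and $d$. The question is whether the instance has $k$ solutions that are $d$-far. The case $k=1$ is CSP(Γ). The Boolean case with $k=2$ is the problem Max Differ SAT of Misra, Mittal and Rai [19].

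**Related work.** Crescenzi and Rossi [10] studied the polynomial-time approximability of the Boolean problem with $k=2$. Misra et al. [19] and Gima et al. [12] showed that, in the parameter $d$, this problem is FPT for affine formulas and W[1]-hard for 2-CNF formulas. The latter paper also treats Horn, dual Horn and double Horn formulas. Misra et al. proposed studying other tractable classes and more than two solutions. Exponential-time and approximation algorithms appear in [2, 13]. The frameworks of Kumabe [16] and Ashok et al. [1] give sufficient conditions for tractability in terms of oracles.

On larger domains, Bulatov and Marx [8] classified CSPs parameterized by solution size, for languages closed under substitution of constants. Without constants, even finding one more solution is delicate, because the usual self-reduction is unavailable. Creignou and Hébrard [9] settled enumeration for Boolean languages, and [7, 22] study the difficulties on larger domains. We know of no earlier parameterized dichotomy for diverse solutions covering all languages, even on the Boolean domain.

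**Parameterized complexity.** A problem is fixed-parameter tractable (FPT) in a parameter $p$ if inputs of size $n$ can be solved in time $f(p)\,n^{O(1)}$ for a computable function $f$. A W[1]-hard problem has no such algorithm unless FPT = W[1].

**Our findings.** Our main result is the following.

**Theorem 1.** *For every finite constraint language Γ on a finite domain, there is a threshold $\kappa(\Gamma)\in\{0,1,2,\dots,\infty\}$, computable from Γ, with these properties.*

1. *On inputs with $k\le\kappa(\Gamma)$, Diverse CSP(Γ) is FPT in $k+d$. The algorithm is deterministic and outputs the solutions when they exist.*
2. *For all fixed integers $k>\kappa(\Gamma)$ and $\rho\ge1$, it is W[1]-hard in the parameter $d$ to distinguish instances having $k$ solutions that are $\rho d$-far from instances having no $k$ solutions that are $d$-far.*

Table 1 gives the Boolean case.

| Boolean language (the first applicable row counts) | Tractable | Hard |
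|---|---|---|
| Affine, or both Horn and dual Horn | FPT in $k+d$ | – |
| 0-valid and 1-valid, Horn and 1-valid, or dual Horn and 0-valid | Polynomial time for $k\le2$ | W[1]-hard in $d$ for each $k\ge3$ |
| 0-valid, 1-valid, Horn, dual Horn or bijunctive | Polynomial time for $k=1$ | W[1]-hard in $d$ for each $k\ge2$ |
| All others | – | NP-hard for each $k\ge1$ |

*Table 1. The complexity of Diverse CSP(Γ) for Boolean Γ (Theorem 11).*

The proof shows that there are only two obstructions, which we call *flowers* and *hard frames*. Each obstruction has an order, and $\kappa(\Gamma)$ is the least order that occurs.

- In Section 3, we show that a flower of order less than $k$ gives W[1]-hardness. Without one, every instance with sufficiently many solutions has $k$ diverse solutions.
- In Section 4, we show that a hard frame of order less than $k$ gives NP-hardness. Without one, we can keep finding new solutions until we have enough or have them all.
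- In Section 5, we combine these results to prove Theorem 1.
- In Section 6, we derive Table 1 and give examples on larger domains.

Several ingredients come from earlier work. Sunflowers were used for diversity by Kumabe [16]. The gadget in Theorem 6 is the standard encoding of identities as a CSP instance [3]. Shrinking domains by solving an auxiliary instance on variable–value pairs is an idea of Maróti [18], which we adapt in Lemma 9.

## 2 Preliminaries

Fix a domain $D$ of size $q\ge2$, a finite set Γ of nonempty relations on $D$, and an integer $r\ge2$ bounding their arities. One-element domains and empty relations are trivial to handle. Constants hidden by $O(\cdot)$ depend only on Γ.

An *instance* $I$ has a nonempty set $V(I)$ of variables and constraints $R(x_1,\dots,x_j)$ with $R\in\Gamma$. Variables may repeat within a constraint. A *solution* is a map $V(I)\to D$ satisfying all constraints. A *homomorphism* $\psi:I\to I'$ maps variables to variables and constraints to constraints. Every solution $s$ of $I'$ then *pulls back* to the solution $s\circ\psi$ of $I$.

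A *polymorphism* is a map $D^n\to D$ that preserves each relation of Γ when applied coordinatewise. The *diagonal* of a map $f$ is $x\mapsto f(x,\dots,x)$. The map is *idempotent* if its diagonal is the identity. It is *cyclic* if it has at least two arguments and is invariant under their cyclic shifts. It is *Siggers* if it satisfies $f(x,y,z,x)=f(y,x,y,z)$.

Our reductions start from two problems.

- **Gap Clique.** Given a graph and an integer $h\ge2$, distinguish clique number at least $h$ from clique number less than $h/2$. This is W[1]-hard in the parameter $h$ [17].
- **Positive 1-in-3-SAT.** Given triples of Boolean variables, decide whether some assignment makes exactly one variable of each triple true. This is NP-hard [21].

We also use three known theorems.

- **Sunflower lemma** [11]. Any family of more than $w!\,m^w$ sets, each of size at most $w$, contains $m$ sets whose pairwise intersections all coincide.
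- **Taylor operations** [4, 15, 23, 24]. For an idempotent algebra on a finite set $A$, the following are equivalent: i) its term operations satisfy a finite system of identities that projections on a two-element set cannot satisfy, ii) it has a Siggers term operation, and iii) it has a cyclic term operation of every prime arity greater than $|A|$.
- **The CSP algorithm** [6, 25]. If a finite language has an idempotent Siggers polymorphism, then in polynomial time one can find a solution of a given instance or report that none exists.

We need the last theorem in the following form. Suppose that each variable $x$ has a set $D_x\subseteq D$ and an idempotent Siggers operation on $D_x$. Suppose also that these operations, applied coordinatewise, preserve every constraint restricted to these sets. Then we can search in polynomial time for a solution within the sets $D_x$, with any chosen values prescribed. The polynomial depends only on Γ.

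To see this, take the product of all the finitely many idempotent Siggers algebras on subsets of $D$, with all its invariant relations of arity at most $r$. This is a single tractable language. Each variable is represented by the appropriate coordinate of the product.

## 3 Flowers

In this section, we determine when having many solutions forces an instance to have diverse solutions.

A *flower* is a nonempty set $T$ of pairs $(a,b)\in D^2$ with $a\ne b$. For a graph $G$, we define an instance $\Phi_T(G)$. It has a *central* variable $[a]$ for each $a\in D$, and a *petal* of variables $\{i\}\times T$ for each vertex $i$.

An assignment consists of a *centre* $z:D\to D$, giving the values of the central variables, and a map $T\to D$ *carried* by each petal. Let $\alpha(a,b)=a$ and $\beta(a,b)=b$. Let $s_0$ have the identity as its centre and carry α on every petal. Obtain $s_i$ from $s_0$ by putting β on petal $i$.

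The constraints of $\Phi_T(G)$ are all the Γ-constraints that i) are satisfied by $s_0$ and by every $s_i$, and ii) meet a set of petals that forms a clique of $G$ (possibly empty). Each constraint meets at most $r$ petals, and condition i) is unaffected by renaming petals.

Say that $T$ *mixes* if $\Phi_T(K_{2r})$ has a solution in which $r$ petals carry some γ and the other $r$ carry some $\gamma'\ne\gamma$. With the same centre, every distribution of γ and γ′ over the petals then solves every $\Phi_T(G)$.

Call γ *uniform* if $\Phi_T(K_r)$ has a solution in which all petals carry γ. Such a solution likewise extends to every $\Phi_T(G)$. The *order* of $T$ is ∞ if $T$ mixes, and is the number of uniform maps otherwise.

**Theorem 2.** *There is a computable function $M(k,d)$ with the following property. If every flower has order at least $k$, then from $M(k,d)$ distinct solutions of an instance $I$ one can compute $k$ solutions that are $d$-far, in FPT time.*

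*Proof.* Put $m=kd+r$, $m'=2^{q^2}m+1$ and $M(k,d)=k\big((2d)!\,(m')^{2d}+1\big)$.

Greedily choose a maximal $d$-far collection among the given solutions. If it has at least $k$ members, we are done. Otherwise, some member $s$ is at distance less than $d$ from at least $M(k,d)/k$ of the given solutions. Encode each such solution $t$ by the set containing both $x$ and $(x,t(x))$ for every variable $x$ with $t(x)\ne s(x)$. These sets have size less than $2d$, so $m'$ of them have a common pairwise intersection $Y$.

If a variable $x$ lies in $Y$, then two of these $m'>q$ solutions agree on it. The corresponding pair lies in $Y$, so all of them agree on $x$. Let $s^*$ take these common values on the variables in $Y$, and agree with $s$ elsewhere. The $m'$ solutions differ from $s^*$ on pairwise disjoint sets, at most one of which is empty. Hence $m$ of them, say $t_1,\dots,t_m$, give the same flower
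$$T=\{(s^*(x),t_i(x)) : t_i(x)\ne s^*(x)\}.$$

Define $\psi(x)=(i,(s^*(x),t_i(x)))$ if $t_i(x)\ne s^*(x)$, and $\psi(x)=[s^*(x)]$ if there is no such $i$. Then $t_i=s_i\circ\psi$. So the image of each constraint of $I$ is satisfied by $s_1,\dots,s_m$. It is also satisfied by $s_0$, since it misses some petal. Thus ψ is a homomorphism from $I$ to $\Phi_T(K_m)$, and its image contains every petal variable.

If $T$ mixes, choose $k$ disjoint groups of $d$ petals, and let the $j$th solution carry γ′ on the $j$th group and γ elsewhere. Otherwise, choose $k$ distinct uniform maps and the corresponding solutions. In both cases, any two of the $k$ solutions differ on at least $d$ petals. Their pull-backs to $I$ are $d$-far. This proves Theorem 2. ∎

For the converse, we strengthen the gap in Gap Clique.

**Lemma 3.** *Fix $\varepsilon>0$ and $\ell_0$. Given a graph $G$ and a parameter $\ell\ge\ell_0$, it is W[1]-hard to distinguish the following cases: i) $G$ has an independent set of size $\ell$, and ii) every vertex set of $G$ containing no $K_r$ has size at most $\varepsilon\ell$.*

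*Proof.* Let $(H,h)$ be an instance of Gap Clique. Define $G_1$ on $\{1,\dots,h\}\times V(H)$ by making distinct vertices $(i,u)$ and $(j,v)$ non-adjacent exactly when $i\ne j$ and $uv\in E(H)$. This graph is covered by $h$ cliques.

Let $G_0$ be a single vertex. Obtain $G_t$ by replacing each vertex of $G_1$ with a copy of $G_{t-1}$, and completely joining the copies of adjacent vertices. If $H$ has an $h$-clique, then $G_t$ has an independent set of size $h^t$.

Suppose instead that $H$ has clique number less than $h/2$. Then independent sets of $G_1$ have size less than $h/2$. Let $b_j(t)h^t$ be the largest size of a vertex set of $G_t$ with no clique of size $2^j$. Thus $b_0(t)=0$ and $b_j(0)\le1$.

For $1\le j\le r$, such a set meets at most $2^rh$ copies of $G_{t-1}$. The copies in which it contains a clique of size $2^{j-1}$ form an independent set of $G_1$. Therefore
$$b_j(t)\le \tfrac12\, b_j(t-1)+2^r b_{j-1}(t-1).$$
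By induction on $j$, we get $b_j(t)\to0$ as $t\to\infty$, uniformly in $H$ and $h$. Choose a constant $t$ that guarantees $b_r(t)\le\varepsilon$ and $2^t\ge\ell_0$. Output $G=G_t$ and $\ell=h^t$. ∎

**Theorem 4.** *If some flower has order less than $k$, then the hardness statement of Theorem 1 holds for $k$ and every ρ.*

*Proof.* Let $T$ be such a flower. Put $B=q^{|T|}$ and $\varepsilon=1/(4|T|B\rho k)$. Take an instance $(G,\ell)$ from Lemma 3, with $\ell_0$ a sufficiently large constant. Obtain $G'$ by adding a clique of $Br$ new vertices, each adjacent to all of $G$. Output $\Phi_T(G')$ and $d=\lfloor\ell/(\rho k)\rfloor$.

**Forward direction.** Suppose that $G$ has an independent set of size $\ell$. Choose $k$ disjoint subsets of it, each of size $\rho d$. For each subset, modify $s_0$ by putting β on its petals. A constraint meets at most one modified petal, so it remains satisfied. The resulting $k$ solutions are $\rho d$-far.

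**Reverse direction.** Suppose that $G$ is in case ii) of Lemma 3, and consider any solution. Some $r$ of the new petals carry the same map γ, which is therefore uniform. For each $\gamma'\ne\gamma$, the vertices of $G$ carrying γ′ contain no $K_r$, because $T$ does not mix. So all but at most $B\varepsilon\ell$ vertices of $G$ carry γ.

There are fewer than $k$ uniform maps. Among any $k$ solutions, two therefore have the same γ. Their distance is at most
$$q+|T|B(r+2\varepsilon\ell)=q+|T|Br+\frac{\ell}{2\rho k}<d.$$
This proves Theorem 4. ∎

## 4 Frames

Theorem 2 needs a supply of solutions. Given some solutions, group the variables that take equal values in each of them. A solution that is constant on every group can be found by brute force. In this section, we determine when we can find a solution that splits a group.

A *frame* is an instance $C$ together with a set $F\subseteq V(C)$. The variables of $C$ are called *sorts*. The *order* of the frame is the number of distinct restrictions to $F$ of solutions of $C$.

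An instance *over the frame* is an instance $J$ with a homomorphism to $C$ that assigns a sort to each variable. We require every sort to have a variable, and every sort outside $F$ to have exactly one. A solution of $J$ is *trivial* if it is constant on each sort.

**Patterns.** A *pattern* $P$ assigns to each sort $c$ a nonempty family $P_c$ of nonempty subsets of $D$, called *faces*. The elements of these faces are the *values* of sort $c$. We require that:

- nonempty subsets of faces are faces;
- each sort outside $F$ has exactly one value;
- $P$ is *full*, meaning that for each constraint $R(c_1,\dots,c_j)$ of $C$, some tuple of $R$ has a value of sort $c_i$ in position $i$ for every $i$.

A frame has finitely many patterns. A pattern is *nontrivial* if some sort has at least two values.

The instance $P^n$ has a variable $(c,\bar a)$ whenever the entries of $\bar a\in D^n$ form a face of $P_c$. It has the constraint $R((c_1,\bar a_1),\dots,(c_j,\bar a_j))$ whenever $R(c_1,\dots,c_j)$ is a constraint of $C$ and $\bar a_1,\dots,\bar a_j$ satisfy $R$ in each of the $n$ coordinates. This is an instance over the frame.

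An $n$-ary *operation on $P$* is a solution $f$ of $P^n$. We write $f(\bar a)$ and suppress the sort. The outputs of $f$ need not be values of $P$. By fullness, the constants taken by a trivial operation form a solution of $C$.

Projections are operations. If $f_1,\dots,f_m$ are operations on $P$ whose outputs on each tuple form a face of $Q$, and $g$ is an operation on $Q$, then $g(f_1,\dots,f_m)$ is an operation on $P$. A *morphism* $P\to Q$ is a unary operation on $P$ that sends faces to faces of $Q$.

The *image* of operations $f_1,\dots,f_p$ on $P$, of arities $n_1,\dots,n_p$, is the pattern whose faces are the nonempty subsets of the sets $\bigcup_j f_j(\Lambda^{n_j})$, where Λ is a face of $P$. For an $m$-ary operation $g$ on the image, consider the *substitutions*
$$g(f_{j_1}(\bar x_1),\dots,f_{j_m}(\bar x_m)),$$
in which the lists of arguments $\bar x_i$ are disjoint. These are operations on $P$. On each sort, they together attain every output of $g$.

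An operation is *internal* if $f(\Lambda^n)\subseteq\Lambda$ for every maximal face Λ. Internal operations are closed under composition. We obtain them in the following way.

> **(∗)** Let $f$ be an operation on $P$ whose image is contained in $Q$. Let $e$ be a unary operation with $e(\Lambda)\subseteq f(\Lambda^n)$ for all maximal faces Λ. If a morphism $\lambda:Q\to P$ satisfies $\lambda e=\mathrm{id}$, then $\lambda f$ is internal.

Indeed, $\lambda f(\Lambda^n)$ is a face containing the maximal face Λ.

**Hard frames.** We call a pattern

- *Taylor* if it has an internal idempotent Siggers operation;
- *tame* if it has a nontrivial morphism to a Taylor pattern;
- *stiff* if every operation on it with a trivial diagonal is trivial.

A frame is *hard* if it has a nontrivial stiff pattern that is not tame.

The internal idempotent operations act faithfully on the product of all maximal faces, so the equivalences of Section 2 apply to Taylor patterns. Also, stiffness need only be tested for arities at most $q$. Given a counterexample, choose a tuple on which it differs from its diagonal constant, and identify the arguments that are equal in this tuple.

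Operations on a pattern usually cannot be composed, because their outputs leave the pattern. The next lemma moves us to a pattern into which these outputs can be mapped back.

A *step* from $P$ is a pair $(Q,E)$, where $Q$ is a nontrivial pattern and $E$ is a set of morphisms $P\to Q$, with the following property: for every nontrivial unary operation $u$ on $Q$, there is an $e\in E$ such that $ue$ is nontrivial. Steps compose. If $Q$ is tame, then so is $P$. A nontrivial unary operation $e$ with image $Q$ gives the step $(Q,\{e\})$.

**Lemma 5.** *Let $\mathcal K$ be a class of nontrivial patterns of a frame, closed under taking the image of a nontrivial unary operation. From each $P\in\mathcal K$ there is a step to some $W\in\mathcal K$ with the following property. For every step $(Q,E)$ from $W$ with $Q\in\mathcal K$, there are $e\in E$ and a morphism $\lambda:Q\to W$ such that $\lambda e=\mathrm{id}$.*

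*Proof.* Steps define a transitive directed graph on the finite set $\mathcal K$. Take a sink strongly connected component reachable from $P$, and let $W$ be a member with the fewest faces.

Given a step $(Q,E)$ from $W$ with $Q\in\mathcal K$, there is a step $(W,E')$ from $Q$. The identity on $W$ is nontrivial, so $u=e'e$ is nontrivial for some $e\in E$ and $e'\in E'$. The image of $u$ is contained in $W$ and belongs to the same component. Hence it equals $W$. Thus $u$ permutes the values of each sort, and some power of $u$ is its inverse. Take $\lambda=u^{-1}e'$. ∎

We first use this lemma to prove hardness.

**Theorem 6.** *If some hard frame has order less than $k$, then for every ρ the gap problem of Theorem 1 is NP-hard for this $k$ and a fixed $d$. In particular, it is W[1]-hard.*

*Proof.* Let $P$ be stiff, and let $Q$ be the image of some operations on $P$ with a common diagonal $e$. Suppose that $g$ is an operation on $Q$ and $g(e,\dots,e)$ is trivial. All substitutions into $g$ have this same trivial diagonal. They are therefore trivial, with the same constants, and so $g$ is trivial. It follows that $Q$ is stiff, and that $(Q,\{e\})$ is a step whenever $e$ is nontrivial.

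We may thus apply Lemma 5 to the class of nontrivial stiff patterns, starting from one that is not tame. The resulting pattern $W$ is not Taylor. In particular, it has a face with two elements, since otherwise a projection would be Siggers.

We reduce from Positive 1-in-3-SAT. Put $d=|V(C)|+1$. Add to the input formula φ another $k\rho d$ variables that occur in no triple. Take a copy of $W^2$ for each variable $u$, and a copy of $W^3$ for each triple $\tau=(u,v,w)$. A solution of these copies is a family of operations $f_u,f_\tau$. Merge variables so as to impose the identities
$$f_\tau(x,y,y)=f_u(x,y),\qquad f_\tau(y,x,y)=f_v(x,y),\qquad f_\tau(y,y,x)=f_w(x,y),\tag{1}$$
and to make all diagonals equal. The result is an instance $J$ over the frame. Projections satisfy (1) exactly when the variables $u$ with $f_u(x,y)=x$ meet each triple exactly once.

**Forward direction.** Suppose that φ is satisfiable. Each satisfying assignment gives a solution of $J$ consisting of projections. Using the additional variables, choose $k$ satisfying assignments that pairwise differ on at least $\rho d$ of them. The two projections differ on an off-diagonal variable of $W^2$, and these variables were not merged in the additional copies. So the corresponding solutions are $\rho d$-far.

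**Reverse direction.** Suppose that φ is unsatisfiable and $J$ has a nontrivial solution. By stiffness, the common diagonal $e$ of its operations is nontrivial. Lemma 5 gives a morphism λ from their image to $W$ with $\lambda e=\mathrm{id}$. By (∗), the operations $\lambda f_u$ and $\lambda f_\tau$ are internal and idempotent. They satisfy (1), which projections cannot do. Hence $W$ is Taylor, a contradiction.

So every solution of $J$ is trivial and induces a solution of $C$. Among any $k$ solutions, two agree on all sorts in $F$. Their distance is at most $|V(C)|<d$. This proves Theorem 6. ∎

For the rest of this section, fix a frame that is not hard. We first show that tameness extends from stiff patterns to a second class of patterns.

A *zero* of $P$ is a solution $0$ of $C$ whose value at each sort belongs to every maximal face of that sort. We may substitute a zero for any argument of an operation $f$. Moreover, $f(0,\dots,0)$ is a zero of the image of $f$. We use the following terms.

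- The operation $f$ *vanishes* at $\bar a$ if $f(\bar a)=f(0,\dots,0)$.
- It is *absorbing* if it vanishes whenever some argument is $0$. In particular, all unary operations are absorbing.
- Its *Boolean minors* are the unary operations obtained by substituting $x$ or $0$ for each argument.
- Its *axes* are the Boolean minors with exactly one occurrence of $x$.

A pattern is *lean* if it has a zero for which every operation whose Boolean minors are all trivial is itself trivial. It is *linear* if the same holds with axes in place of Boolean minors. Linear patterns are lean.

**Lemma 7.** *Every nontrivial lean pattern is tame.*

*Proof.* We start with two ways of making steps. Let $f$ be a nontrivial operation on $P$ with image $Q$.

**(a)** *If $P$ is lean and $f$ is absorbing with diagonal $e$, then $Q$ is lean and $(Q,\{e\})$ is a step.* Each Boolean minor of the substitution $g(f,\dots,f)$ is a Boolean minor of $g$ composed with $e$. If all these compositions are trivial, then the substitution is trivial, and so is $g$. Both claims follow.

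**(b)** *If $P$ is linear, then $Q$ is linear and the axes of $f$ form a step to $Q$.* The argument is the same, because each axis of $g(f,\dots,f)$ is an axis of $g$ composed with an axis of $f$.

By (a), Lemma 5 applies to the class of nontrivial lean patterns. It suffices to show that the resulting pattern $W$ is tame. Fix a zero for which $W$ is lean. By Lemma 5, every nontrivial internal unary operation on $W$ is injective on each sort. It therefore has an internal inverse, namely one of its powers.

Choose a prime $N>q$ so large that every Taylor pattern of the frame has an internal idempotent cyclic operation of arity $N$. We construct an internal operation $h$ of arity $N$, and use its cyclic shifts to define a stiff pattern.

**Case 1.** *$W$ is not linear for this zero.*

Take a nontrivial operation $f$ of least arity whose axes are all trivial. Its arity is at least two. By minimality, substituting $0$ for any argument makes it trivial, so $f$ is absorbing. By (a), Lemma 5 and (∗), there is a λ such that
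$$x\wedge y:=\lambda f(x,y,\dots,y)$$
is internal, idempotent and absorbing. Put $h=(\cdots(x_1\wedge x_2)\cdots)\wedge x_N$. Then $h$ is also idempotent and absorbing.

**Case 2.** *$W$ is linear for this zero.*

If $W$ is stiff, it is tame because the frame is not hard. Otherwise, take a nontrivial operation $f$ with a trivial diagonal. By (b) and Lemma 5, some axis of $f$ has a left inverse λ defined on the image of $f$. Put $x$ in the position of this axis and define
$$x-y:=\lambda f(y,\dots,y,x,y,\dots,y).$$
This operation is internal by (∗), and it satisfies $x-0=x$ and $x-x=0$.

The operation $\nu(y)=0-y$ is nontrivial. Otherwise, $x-(x-y)$ would have trivial axes although its diagonal is the identity. Hence $x+y:=x-\nu^{-1}(y)$ is internal and satisfies $x+0=0+x=x$. Put $h=(\cdots(x_1+x_2)\cdots)+x_N$. Every axis of $h$ is the identity.

**A stiff pattern.** In both cases, let $h_1,\dots,h_N$ be obtained from $h$ by shifting its arguments cyclically. Let $X$ have as faces the nonempty subsets of the sets $\{h_1(\bar a),\dots,h_N(\bar a)\}$. It has the same values as $W$, so it is a nontrivial pattern.

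In Case 1, the $h_i$ agree on all tuples with entries in a set $\{0,a\}$. In Case 2, they agree on all tuples with at most one nonzero entry. Let $g$ be an operation on $X$ with a trivial diagonal. Then every operation $g(h_{i_1},\dots,h_{i_m})$ on $W$ takes the diagonal constants of $g$ on those tuples. By leanness or linearity, respectively, it takes these constants everywhere. These compositions cover all inputs of $g$, so $g$ is trivial. Thus $X$ is stiff, and hence tame.

**A cyclic operation.** Take a nontrivial morphism $u$ from $X$ to a Taylor pattern, and an $N$-ary internal idempotent cyclic operation ω on that pattern. Then
$$w=\omega(uh_1,\dots,uh_N)$$
is a cyclic operation on $W$. In Case 1, it is absorbing with diagonal $u$. In Case 2, all its axes equal $u$. By (a) or (b), Lemma 5 and (∗), there is a λ such that $\lambda u=\mathrm{id}$ and $\lambda w$ is internal and cyclic.

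In Case 1, $\lambda w$ is idempotent, so $W$ is Taylor.

In Case 2, let δ be the diagonal of $\lambda w$. The operation $h-\lambda w$ has all axes equal to $0$, so it is identically $0$. Suppose that δ is trivial. Then $\delta=0$, and so $h(a,\dots,a)=0$ for every value $a$. On a maximal face containing $a$, the map $y\mapsto y+a$ therefore returns $0$ to itself after $N$ iterations. The period divides the prime $N$ and is at most $q<N$, so it is one. Thus $a=0+a=0$ for every value $a$, contradicting the nontriviality of $W$.

Hence δ is nontrivial and has an internal inverse. The operation $\delta^{-1}\lambda w$ is internal, idempotent and cyclic, so $W$ is Taylor. This proves Lemma 7. ∎

We now turn to the algorithm. Here *efficiently* means in time $f(|V(C)|)\,|J|^{O(1)}$, where $f$ is computable and the exponent depends only on Γ. This allows us to search the patterns of the frame, and their operations of bounded arity, by brute force.

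Let $J$ be an instance over the frame, with a chosen *representative* $\hat c$ of each sort $c$. We maintain nonempty *lists* $L(x)\subseteq D$, with a singleton list at each representative. An *$L$-solution* is a solution within the lists. A pair $(v,a)$ with $a\in L(v)$ is *deletable* if no $L$-solution assigns $a$ to $v$. The lists only record where we are still searching: the solutions that we output may lie outside them.

Let $P_L$ have as its faces of sort $c$ the nonempty subsets of the lists of sort $c$. This is a pattern provided that it is full.

**Lemma 8.** *If $P_L$ is a tame pattern, we can efficiently find a nontrivial solution of $J$, or a deletable pair $(v,a)$ such that $a\notin L(\hat c)$, where $c$ is the sort of $v$.*

*Proof.* Find a nontrivial morphism $e$ from $P_L$ to a Taylor pattern $U$. There are a sort $c$ with $L(\hat c)=\{b\}$, a variable $v$ of this sort, and a value $a\in L(v)$ such that $e(a)\ne e(b)$.

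For each variable $x$, let $D_x$ be a maximal face of $U$ containing $e(L(x))$. The internal Siggers operation of $U$ preserves the constraints restricted to these sets. Use the CSP algorithm to search for a solution within them that assigns $e(a)$ to $v$ and $e(b)$ to $\hat c$. Any such solution is nontrivial. If none exists, then $(v,a)$ is deletable, since applying $e$ to an $L$-solution with value $a$ at $v$ would give one. ∎

Define $J_L^m$ in the same way as $P^m$. Its variables are the pairs $(x,\bar a)$ with $\bar a\in L(x)^m$. Each constraint of $J$ gives a constraint on every choice of such variables that satisfies it coordinatewise. Thus $J_L^0=J$. Sorts and representatives are inherited from $J$. We use two properties.

- Replacing $x$ by its sort is a homomorphism from $J_L^m$ to $P_L^m$ that is onto the variables.
- If $g$ solves $J_L^m$ and $s$ is an $L$-solution, then $g[s](x,\bar b):=g(x,s(x),\bar b)$ solves $J_L^{m-1}$.

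Call $J$ *anchored* if its representatives carry all the constraints of $C$.

**Lemma 9.** *For anchored $J$, we can efficiently find a nontrivial solution or report that none exists.*

*Proof.* Call the lists *pointed* if some solution $0$ of $C$ has its value at each sort in every list of that sort. Then $P_L$ is a pattern with zero $0$.

By induction on $p$, we construct a procedure $\mathrm{Solve}_p(J,L)$ for anchored instances with pointed lists of size at most $p$. It outputs a nontrivial solution of $J$, or correctly reports that there is no nontrivial $L$-solution. This suffices: we run $\mathrm{Solve}_q$ once for each solution of $C$ placed on the representatives, with all other lists equal to $D$.

If all lists are singletons, the only $L$-solution is $0$, and we report that there is no nontrivial one. Otherwise, we call a procedure $\mathrm{Prune}(J,L)$, which returns a nontrivial solution or a deletable pair $(v,a)$ with $a\ne0$. In the latter case, we delete $a$ from $L(v)$ and repeat. It remains to describe Prune.

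Call an operation on $P_L$ *flat* if it is nontrivial and vanishes on every tuple that has a zero entry or a repeated entry. Similarly, call a solution of $J_L^m$ *flat* if it is nontrivial and agrees with the representative at each variable $(x,\bar a)$ having such a tuple $\bar a$. A flat operation has arity less than $q$.

**Case 1.** *$P_L$ has no flat operation of arity at least two.*

Then $P_L$ is lean. Indeed, a counterexample to leanness of least arity has at least two arguments. It becomes trivial whenever we identify two arguments or set one to $0$, so it is flat. We can therefore apply Lemmas 7 and 8.

**Case 2.** *$P_L$ has a flat operation of arity $m\ge2$.*

Pull it back to a flat solution $g$ of $J_L^m$. We show how to decrease $m$ by one or else find a deletable pair.

Let $0'$ be the solution of $C$ that $g$ takes on the representatives. Choose $(v,a,\bar b)$ with $g(v,a,\bar b)\ne0'$. The entries of $(a,\bar b)$ are distinct and nonzero. Form $J'$ from $J_L^{m-1}$ by merging each variable whose tuple has a zero or repeated entry into its representative. If $m=2$, also merge $(v,a)$ into its representative. The instance $J'$ is anchored, and $(v,\bar b)$ has not been merged.

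Give the representatives the lists $\{0'\}$, and give every other variable the list
$$L'(x,\bar y)=\{g(x,z,\bar y):z\in L(x)\}.$$
The distinct choices $z=0$ and $z=y_1$ both give $0'$. So these lists are pointed and have size at most $p-1$. Call $\mathrm{Solve}_{p-1}(J',L')$.

If an $L$-solution $s$ has $s(v)=a$, then $g[s]$ is a nontrivial $L'$-solution of $J'$. For $m=2$, this uses $g(v,a,a)=0'$. Hence, if the call reports that no such solution exists, we return $(v,a)$. Otherwise, the call gives a flat solution of $J_L^{m-1}$, and we repeat with this solution while its arity is at least two.

If we never return a pair, we end with a nontrivial solution $g$ of $J_L^1$. Write $0''$ for its values on the representatives. Then $g(x,0)=0''$ for all $x$, and also $g(v,a)=0''$ for some $v$ and some $a\ne0$. Define
$$L''(x)=\{g(x,z):z\in L(x)\}.$$
These lists are pointed, have size at most $p$, and are not all singletons. Their total size is strictly smaller than that of $L$.

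Call $\mathrm{Prune}(J,L'')$. If it returns a nontrivial solution, return that solution. If it returns a pair $(x,b)$, choose $z\in L(x)$ with $g(x,z)=b$ and return $(x,z)$. Here $z\ne0$, since $b\ne0''$. The pair is deletable because $s\mapsto g[s]$ sends $L$-solutions to $L''$-solutions.

**Running time.** A run of $\mathrm{Solve}_p$ deletes $O(|J|)$ values. Each deletion uses a chain of $O(|J|)$ calls to Prune. Each of these makes at most $q$ calls to $\mathrm{Solve}_{p-1}$, on instances of size $O(|J|)$. Since $p\le q$, the exponent depends only on Γ. This proves Lemma 9. ∎

Finally, we remove the assumption that the instance is anchored.

**Theorem 10.** *Let $J$ be an instance over a frame that is not hard, and suppose that every constraint of $C$ is the image of a constraint of $J$. Then we can efficiently find a nontrivial solution of $J$ or report that none exists.*

*Proof.* Choose representatives and try all assignments to them, starting with all other lists equal to $D$. If a list becomes empty, or $P_L$ is not full, or $P_L$ is trivial, then there is no nontrivial $L$-solution and we move to the next assignment. Otherwise, it suffices to find a nontrivial solution or a deletable pair.

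For $0\le m\le q$, obtain $J_m$ from $J_L^m$ by adding the constraints of $C$ on the representatives. Apply Lemma 9 to each $J_m$.

Suppose that some $J_m$ has a nontrivial solution $g$, and take the least such $m$. If $m=0$, output $g$. Otherwise, choose a variable $(v,a,\bar b)$ at which $g$ differs from the representative. An $L$-solution $s$ with $s(v)=a$ would give the nontrivial solution $g[s]$ of $J_{m-1}$. So $(v,a)$ is deletable.

Suppose that no $J_m$ has a nontrivial solution. A nontrivial operation on $P_L$ of arity $m\le q$ with a trivial diagonal would pull back to one, because its diagonal constants solve $C$. Hence $P_L$ is stiff. Since the frame is not hard, $P_L$ is tame, and Lemma 8 applies. This proves Theorem 10. ∎

## 5 Arbitrary languages

We now combine the two obstructions. Define
$$\kappa(\Gamma)=\text{the least order of a flower or a hard frame.}$$

*Proof of Theorem 1.* For $k>\kappa(\Gamma)$, hardness follows from Theorem 4 or Theorem 6.

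**Algorithm.** Let $k\le\kappa(\Gamma)$. We maintain a set $S$ of solutions of the input $I$, initially empty, and repeat the following steps.

1. If $|S|=M(k,d)$, apply Theorem 2 and return YES.
2. Put two variables in the same class if each solution in $S$ gives them equal values. Let $F$ consist of the classes with at least $d$ variables, and split all other classes into singletons. Merge the variables of each class to obtain $C$. Then $I$ is an instance over the frame $(C,F)$, and $|V(C)|\le dq^{|S|}$.
3. List all solutions of $C$. If $k$ of them pull back to $d$-far solutions of $I$, return YES.
4. Otherwise, the frame has order less than $k$, because solutions that differ on a sort in $F$ pull back to solutions at distance at least $d$. Since $k\le\kappa(\Gamma)$, the frame is not hard. Apply Theorem 10. If it finds a nontrivial solution, add it to $S$. If it finds none, step 3 has examined every solution of $I$, so return NO.

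Every solution already in $S$ is trivial for the current frame, so step 4 adds a new one. After at most $M(k,d)$ additions, the algorithm stops. Each round takes FPT time.

**Computability.** There are finitely many flowers, and their orders are computable. Whether a given frame is hard is decidable, since only operations of arity at most $\max(q,4)$ matter. It remains to bound the number of sorts.

Let $P$ witness that $(C,F)$ is hard. Merge sorts that have the same faces and are either both in $F$ or both outside it. This gives a frame $(C',F')$ with at most $2^{2^q+1}$ sorts, and a nontrivial pattern $P'$. Patterns and operations pull back from $C'$ to $C$, and this preserves triviality, nontriviality, morphisms and the Taylor property. Hence $P'$ is stiff and not tame. Solutions of $C'$ also pull back, so the order has not increased. Only finitely many frames therefore need to be examined. This proves Theorem 1. ∎

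## 6 Boolean formulas and other examples

The following observations help to evaluate the threshold.

**(i)** *If Γ has an idempotent Siggers polymorphism, no frame is hard.* Any pattern can be enlarged to a Taylor pattern by making $D$ a face of every sort in $F$.

**(ii)** *If Γ is preserved by a Mal'tsev operation, or by both operations of a lattice, then $\kappa(\Gamma)=\infty$.* By (i), it suffices to show that every flower mixes. A Mal'tsev operation satisfies $p(x,y,y)=p(y,y,x)=x$. Starting from $s=s_0$ and successively replacing $s$ by $p(s,s_0,s_i)$, we can put β on any chosen petals. For a lattice, one of $s_0\vee\dots\vee s_r$ and $s_0\wedge\dots\wedge s_r$ witnesses mixing.

**(iii)** *Suppose that $\gamma\ne\alpha$ is uniform, with a centre that fixes $a$ for all $(a,b)\in T$. Then γ and α witness that $T$ mixes.* Indeed, replacing each variable $(i,(a,b))$ of a petal by $[a]$ sends constraints to constraints.

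A Boolean language is *Horn*, *dual Horn*, *bijunctive* or *affine* if it is preserved by $\wedge$, $\vee$, ternary majority or $x\oplus y\oplus z$, respectively. It is *$a$-valid* if every relation contains the all-$a$ tuple.

**Theorem 11.** *Table 1 holds for every finite Boolean language.*

*Proof.* The first row follows from (ii). In the second row, every instance has a least and a greatest solution, both computable in polynomial time, and these form a farthest pair. Tractability in the third row is due to Schaefer [21]. We now prove the hardness claims.

**Case 1.** *Γ is not Horn, dual Horn, bijunctive or affine.*

By Post's classification [20], each polymorphism depends on at most one argument. Take a frame with one sort $c\in F$ and all constraints $R(c,\dots,c)$. The operations on the pattern with maximal face $\{0,1\}$ are the polymorphisms. So this pattern is stiff and not Taylor. It is the only possible target of a nontrivial morphism from itself, so it is not tame. The order of the frame is the number of values $a$ for which Γ is $a$-valid. Apply Theorem 6.

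**Case 2.** *Γ is Horn but not dual Horn.* The dual case is symmetric.

Take tuples $s,t$ in a relation that does not contain $s\vee t$. Identifying coordinates according to $(s_i,t_i)$ gives a constraint $R'(u,x,y,w)$ that accepts $1000$, $1100$ and $1010$, but rejects $1110$. Let $T=\{(0,1)\}$, and write $x_i$ for the variable of petal $i$. Then $R'([1],x_1,x_2,[0])$ is a constraint of $\Phi_T(K_m)$.

The centre $z$ of any solution is a unary polymorphism. It is not negation, since Γ is not dual Horn. Suppose that $T$ mixes, so that with some centre $z$ the $x_i$ can take arbitrary values.

- If $z$ is the identity, the constraint above fails when $x_1=x_2=1$.
- If $z\equiv0$, then $R'(0,x,y,0)$ always holds. So $R'(x_3,x_1,x_2,[0])$ is also a constraint. It fails when $x_1=x_2=x_3=1$.
- If $z\equiv1$, then $R'(1,x,y,1)$ always holds. So $R'([1],x_1,x_2,x_3)$ is also a constraint. It fails when $x_1=x_2=1$ and $x_3=0$.

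Thus $T$ does not mix, and its order is at most two. By (iii), the value $1$ can be uniform only with $z\equiv1$, which requires Γ to be 1-valid. Otherwise the order is one. Apply Theorem 4.

**Case 3.** *Γ is bijunctive but not Horn, dual Horn or affine.*

Majority generates $\wedge$ or $\vee$ together with a constant, and generates $x\oplus y\oplus z$ together with negation. So every centre is the identity. Let $T=\{(0,1),(1,0)\}$, and suppose that some $\gamma\ne\alpha$ is uniform.

Any two tuples of a relation are the values of $s_0$ and $s_1$ on some constraint. Thus $\gamma\equiv0$ would make Γ Horn, and $\gamma\equiv1$ would make it dual Horn. Any three tuples differ from their majority on disjoint sets of coordinates, so they are the values of $s_1,s_2,s_3$ on some constraint. Thus $\gamma=\beta$ would make Γ affine.

Hence only α is uniform, and $T$ has order one. Apply Theorem 4. This proves Theorem 11. ∎

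**Every threshold occurs.** The arguments above exhibit the thresholds $0$, $1$ and ∞. On a domain of size $q\ge2$, fix $a\ne b$. Let $R$ consist of all constant triples together with $(b,a,a)$, $(a,b,a)$ and $(a,a,b)$. The constant solutions show that all flowers and hard frames have order at least $q$. The flower $\{(a,b)\}$ does not mix, because $R$ never contains both $(x,x,y)$ and $(y,y,x)$ for $x\ne y$. Hence $\kappa(\{R\})=q$.

**Polymorphisms do not determine the threshold.** On $\{0,1,2\}$, let Γ consist of the singleton unary relations and
$$R=\{(0,0,0),(1,0,1),(0,1,2)\}.$$
This language is preserved by the semilattice operation that sends unequal arguments to $0$, so (i) applies. Distinct tuples of $R$ differ in the third coordinate. Hence no constraint of any $\Phi_T(G)$ meets two petals, and every flower mixes. Thus $\kappa(\Gamma)=\infty$.

Adding the projection $\{(0,0),(1,0),(0,1)\}$ of $R$ leaves the polymorphisms unchanged. However, it gives the flower $\{(0,1)\}$ order one, and the threshold drops to $1$.

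## 7 Concluding remarks

We have classified the problem of finding $k$ solutions at pairwise distance at least $d$, for every finite constraint language and every $k$. The problem is either exactly solvable in FPT time or W[1]-hard to approximate within any constant factor.

Our algorithm has a large dependence on $k+d$, and it would be interesting to know which languages admit single-exponential algorithms or polynomial kernels. The theorem does not cover languages of unbounded arity. It also leaves open the classification over all finite domains of the two other variants in [19]: distance exactly $d$, and the parameter $n-d$, where $n$ is the number of variables.
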